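\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Quasisymmetries of Polynomial Julia Sets]{Thompson's Group and Quasisymmetries of Polynomial Julia Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quasisymmetry group of the Julia set of a polynomial is uncountable and contains Thompson's group~$F$, except possibly when the polynomial is infinitely renormalizable or has an irrationally indifferent cycle. This covers all hyperbolic and all postcritically finite polynomials, answers a question of Belk and Forrest, and disproves a conjecture of theirs. The copies of $F$ act by bilipschitz homeomorphisms of the plane, and can be supported in any open set that meets the Julia set. The construction needs neither hyperbolicity nor local connectivity. It applies as soon as the Julia set is disconnected, or there is one attracting or parabolic cycle, or the number of periodic cut points exceeds an explicit linear bound.
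\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism $h$ between subsets of the plane is a \newword{quasisymmetry}, in the sense of Tukia and V\"ais\"al\"a~\cite{TV}, if some homeomorphism $\eta$ of $[0,\infty)$ satisfies
\[
\frac{|h(a)-h(b)|}{|h(a)-h(c)|}\le \eta\biggl(\frac{|a-b|}{|a-c|}\biggr)
\]
for all distinct $a,b,c$. The size of the group of quasisymmetries varies greatly from one fractal to another. Bonk and Merenkov showed that it is finite for the standard square carpet~\cite{BM}. It is also finite for carpet Julia sets of postcritically finite rational maps, by work of Bonk, Lyubich, and Merenkov~\cite{BLM}, and for Julia sets of postcritically finite McMullen maps, by work of Gao, Yang, and Zeng~\cite{GYZ}.

The known polynomial examples behave differently. Belk and Forrest constructed a Thompson-like group of homeomorphisms of the basilica, the Julia set of $z^2-1$~\cite{BF15}, and Lyubich and Merenkov proved that it acts by quasisymmetries~\cite{LM}. Luo, Mj, and Mukherjee have since found wide classes of Julia sets that are quasiconformally equivalent to the basilica or to its parabolic counterpart~\cite{LMM}; see \cite{HL} for related results on Kleinian groups. Alland described the quasisymmetries of the Feigenbaum Julia set that extend to the plane~\cite{Alland}, and Duchesne and Tarocchi determined the homeomorphism groups of connected hyperbolic quadratic Julia sets~\cite{DT}.

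The work closest to ours is that of Belk and Forrest~\cite{BF}. For a postcritically finite hyperbolic polynomial, they prove that the quasisymmetry group is infinite if there is only one critical point, and that it contains Thompson's group $F$ if a leaf of the Hubbard tree lies in a cycle of local degree two. The second result accounts for all connected hyperbolic quadratic Julia sets. They ask whether some hyperbolic polynomial has a connected Julia set with a finite quasisymmetry group, and they propose two cubic candidates \cite[Section~1.4]{BF}. We show that there is no such polynomial, and that the phenomenon extends well beyond the hyperbolic case.

\begin{theorem}\label{thm:Main}
Let $f$ be a polynomial of degree at least two that has no irrationally indifferent cycle and is not infinitely renormalizable. Then the quasisymmetry group of the Julia set $J_f$ contains Thompson's group~$F$ and has the cardinality of the continuum.
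\end{theorem}

Theorem~\ref{thm:Flexible} below gives a stronger conclusion, and it also covers many of the polynomials excluded here. For polynomials with one critical point, an infinite group can be obtained under a still weaker hypothesis.

\newcommand{\textUnicritical}{If $f(z)=z^d+c$, where $d\ge2$, has no irrationally indifferent fixed point, then $J_f$ has infinitely many quasisymmetries. If $J_f$ is connected and every fixed point is repelling, then the quasisymmetry group contains $\Z_d*\Z_q$ for some $q\ge2$.}
\begin{theorem}\label{thm:Unicritical}\textUnicritical
\end{theorem}

Section~\ref{subsec:Outline} states the two results behind Theorem~\ref{thm:Main} and explains the ideas in their proofs. Section~\ref{subsec:Applications} gives applications, and Section~\ref{subsec:Questions} describes the polynomials that we cannot treat.

\subsection{Outline of the construction}\label{subsec:Outline}

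Throughout, $f$ is a polynomial of degree $d\ge2$ with filled Julia set~$K_f$. Cycles and critical points are always taken in~$\C$, and superattracting cycles count as attracting. A point is \newword{postcritical} if it is a critical value of some iterate of~$f$. A \newword{disk} is the closure of a Jordan domain in~$\C$.

\subsubsection*{Flexible Julia sets}
Let $BL(f)$ be the group of bilipschitz homeomorphisms of $\C$ that map $J_f$ onto itself. Each of them restricts to a quasisymmetry of~$J_f$.

\begin{definition}
The Julia set $J_f$ is \newword{flexible} if there is a constant $L\ge 1$ with the following property. For every open set $O$ that meets $J_f$, there are two $L$-bilipschitz elements of $BL(f)$, supported in a disk contained in~$O$, which generate a copy of $F$ that acts faithfully on~$J_f$.
\end{definition}

When $J_f$ is connected, let $N_n(f)$ be the number of points at which two or more external rays fixed by $f^n$ land.

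\begin{theorem}\label{thm:Flexible}
Suppose that a polynomial $f$ of degree $d\ge2$ satisfies at least one of the following conditions:
\begin{enumerate}
\item $J_f$ is disconnected.\smallskip
\item $f$ has an attracting or parabolic cycle.\smallskip
\item $J_f$ is connected, and $N_n(f)\ge 4(d-1)n$ for some $n\ge1$.
\end{enumerate}
Then $J_f$ is flexible, and its quasisymmetry group has the cardinality of the continuum.
\end{theorem}

Nothing further is assumed about the critical orbits, which may for instance be dense in~$J_f$. We prove this theorem in Section~\ref{sec:Actions} for disconnected Julia sets, and in Section~\ref{sec:Strips} for connected ones.

\subsubsection*{Idempotents}
Suppose that a set $B$ consists, from left to right, of a copy $\psi_0(B)$ of itself, a middle part $M$, and a second copy $\psi_1(B)$. In symbols, $B=BMB$. Subdividing either copy once more gives the same word $BMBMB$, and we can match the two subdivisions by the map
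\begin{equation}\label{eq:x}
x=\begin{cases}
\psi_0^{-1} & \text{on }\psi_0\psi_0(B)\cup\psi_0(M),\\[2pt]
\psi_1\psi_0\psi_1^{-1}\psi_0^{-1} & \text{on }\psi_0\psi_1(B),\\[2pt]
\psi_1 & \text{on }M\cup\psi_1(B).
\end{cases}
\end{equation}
The images of the five parts are, in order,
\begin{equation}\label{eq:images}
\psi_0(B),\qquad M,\qquad \psi_1\psi_0(B),\qquad \psi_1(M),\qquad \psi_1\psi_1(B).
\end{equation}
The map $x$ and its conjugate by $\psi_1$ generate $F$, whatever $M$ may look like. The underlying algebra is known: the word $BM$ is idempotent, and idempotents give rise to copies of $F$ in the work of Freyd and Heller~\cite{FH} and of Guba and Sapir~\cite{GS}.

\begin{example}
Take $B=[0,1]$, with $\psi_0(t)=t/3$ and $\psi_1(t)=(t+2)/3$. Then $x(t)$ is $3t$ on $[0,\frac29]$, is $t+\frac49$ on $[\frac29,\frac13]$, and is $(t+2)/3$ on $[\frac13,1]$. This map preserves the last nonzero ternary digit of each triadic rational in $(0,1)$. It therefore avoids the difficulty with critical points of local degree three that is described at the end of \cite[Section~4.2]{BF}.
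\end{example}

\subsubsection*{Counting critical values}
We obtain $\psi_0$ and $\psi_1$ from two branches of~$f^{-n}$, so we need a suitable region that is free of critical values. The relevant observation is that
\begin{equation}\label{eq:count}
f^n\text{ has at most }(d-1)n\text{ critical values.}
\end{equation}
Each hypothesis of Theorem~\ref{thm:Flexible} supplies more candidate regions than these points can occupy. In the connected case we then alter the two branches inside the Fatou set, so that the pieces of~\eqref{eq:x} fit together in the plane. Lyubich and Merenkov likewise use coordinates on Fatou components to extend their maps of the basilica~\cite{LM}. Our extension is by coning, which preserves both the group relations and the Lipschitz property.

\subsubsection*{Renormalization}
A \newword{renormalization of period $\boldsymbol{s}$} is a polynomial-like restriction of $f^s$ (see~\cite{DH}), of degree at least two, whose filled Julia set $Y$ is connected and for which any two of $Y,f(Y),\ldots,f^{s-1}(Y)$ share at most one point. The polynomial $f$ is \newword{infinitely renormalizable} if it has renormalizations of arbitrarily large period. In Section~\ref{sec:Repelling} we prove the following.

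\newcommand{\textGrowth}{Suppose that $J_f$ is connected, every cycle of $f$ is repelling, and $f$ is not infinitely renormalizable. Then there exists $n\ge1$ such that $N_{nk}(f)\ge2^k$ for all $k\ge1$.}
\begin{theorem}\label{thm:Growth}\textGrowth
\end{theorem}

This is a form of positivity of the core entropy. For quadratic polynomials, core entropy and its relation to biaccessible points are already well understood; see \cite{DS,Jung}. Our proof works in every degree.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
If conditions (1) and (2) of Theorem~\ref{thm:Flexible} both fail, then $J_f$ is connected and every cycle is repelling. Theorem~\ref{thm:Growth} then gives condition~(3).
\end{proof}

\subsection{Applications}\label{subsec:Applications}

\begin{corollary}\label{cor:PCF}
Every hyperbolic or postcritically finite polynomial has a flexible Julia set with uncountably many quasisymmetries.
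\end{corollary}
\begin{proof}
Condition (1) or (2) of Theorem~\ref{thm:Flexible} holds unless $f$ is postcritically finite with no periodic critical point. In that case all cycles are repelling, and $J_f$ is a dendrite with finitely many branches at each postcritical point. In a renormalization, each of the continua $f^j(Y)$ contains a postcritical point, and two of them through the same point cannot enter the same branch. The periods are therefore bounded, and Theorem~\ref{thm:Growth} gives condition~(3).
\end{proof}

This includes the two cubic candidates mentioned above. It also includes the polynomial $z^3+c$ with $c\approx0.2099+1.0935i$, whose quasisymmetry group was conjectured in \cite[Section~4.1]{BF} to be $\Z_2*\Z_3$; that conjecture is thus false. Finally, it gives infinitely many quasisymmetries at every Misiurewicz parameter, which in \cite[Section~1.4]{BF} is conditional on an open question.

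\begin{corollary}\label{cor:Real}
If a real polynomial $f$ has positive topological entropy on the extended real line, then $J_f$ is flexible.
\end{corollary}
\begin{proof}
We may assume that conditions (1) and (2) of Theorem~\ref{thm:Flexible} fail, so that all real periodic points are repelling. By Misiurewicz's horseshoe theorem~\cite{Mis}, the number of real fixed points of $f^n$ grows exponentially along a subsequence. All but at most two of them receive a non-real external ray, and hence rays from both half-planes. At such a point $f^{2n}$ has positive derivative, so it permutes the finitely many rays in each half-plane in an order-preserving way, and therefore fixes them. Condition~(3) follows.
\end{proof}

Among the maps $z^2+c$ with $-2\le c\le\frac14$, only the Feigenbaum polynomial has zero entropy and no attracting or parabolic cycle (see~\cite{dMvS}). Thus the Julia set of $z^2+c$ is flexible for every real $c$ with at most one exception.

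\begin{example}[Parameters near $-2$]
For $f(z)=z^2-2$, the rays of angles $\pm k/63$ land together for $1\le k\le31$, so $N_6(f)=31\ge24$. The landing of periodic rays at repelling points persists under perturbation \cite[Appendix~B]{GM}. Hence $z^2+c$ satisfies condition (1) or~(3) for every complex $c$ near~$-2$. These parameters include infinitely renormalizable ones, and Cremer parameters, for which the Julia set is not locally connected.
\end{example}

\subsection{Open questions}\label{subsec:Questions}

Theorem~\ref{thm:Flexible} does not apply when $J_f$ is connected, there is no attracting or parabolic cycle, and $N_n(f)<4(d-1)n$ for all~$n$. The Feigenbaum polynomial is of this kind, as is any quadratic polynomial with an irrationally indifferent fixed point. We have not proved that the conclusion fails for any of these.

\begin{question}
If $J_f$ is flexible, must $f$ satisfy one of the three conditions of Theorem~\ref{thm:Flexible}?
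\end{question}

\begin{question}
Does any polynomial Julia set have a finite quasisymmetry group? What happens for the quadratic polynomial with a fixed golden mean Siegel disk?
\end{question}

\numberwithin{theorem}{section}

\section{Bilipschitz actions on the plane}\label{sec:Actions}

Section~\ref{subsec:Gluing} sets up a way to glue and conjugate elements of $BL(f)$. Section~\ref{subsec:Small} shows how to move one copy of $F$ into an arbitrary open set, and Section~\ref{subsec:Disconnected} applies this to disconnected Julia sets.

\subsection{Gluing and conjugation}\label{subsec:Gluing}

Define the \newword{stretch} of a map $h\colon E\to\C$, where $E\subseteq\C$, to be
\[
\sup_{z\in E}\;\limsup_{w\to z,\;w\in E}\frac{|h(w)-h(z)|}{|w-z|}.
\]
Stretch is submultiplicative under composition. If $E$ is a union of finitely many closed sets, then the stretch of $h$ is the largest stretch of its restrictions to these sets. A map of stretch at most $L$ defined on all of $\C$ is $L$-Lipschitz, as one sees by restricting it to line segments.

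We call an embedding $\psi\colon B\to\C$ of a disk \newword{tame} if $\psi$ and $\psi^{-1}$ have finite stretch and $\psi^{-1}(J_f)=B\cap J_f$. If $\psi$ is tame and $h\in BL(f)$ is supported in $B$, let $h^\psi$ be the map equal to $\psi h\psi^{-1}$ on $\psi(B)$ and to the identity elsewhere. By the preceding remarks $h^\psi\in BL(f)$, and $h\mapsto h^\psi$ is a homomorphism. The following variant of a ping-pong lemma from \cite{BF} is proved in Appendix~\ref{ap:PingPong}.

\begin{lemma}\label{lem:PingPong}
Let $\psi\colon B\to B$ be a tame embedding of a disk, and let $x\in BL(f)$ be supported in~$B$. Suppose that $x$ agrees with $\psi$ on $\psi(B)$ and moves some point of $J_f\setminus\psi(B)$. Then $x$ and $x^\psi$ generate a copy of $F$ that acts faithfully on~$J_f$.
\end{lemma}

\subsection{Copies with small support}\label{subsec:Small}

A \newword{branch} of $f^{-n}$ is a holomorphic map $\phi$ on a connected open set with $f^n\circ\phi=\mathrm{id}$. Branches are univalent, and two different branches on the same domain have disjoint images. We will also use the fact that only finitely many postcritical points have finite orbits, since any such point lies on a finite critical orbit.

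\begin{lemma}\label{lem:Small}
Suppose that $BL(f)$ contains a copy of $F$ that acts faithfully on $J_f$ and is supported in a disk~$Q$. Let $C\subseteq Q$ be a continuum, and let $\phi_0,\phi_1$ be branches of some $f^{-n}$ that map $C$ onto disjoint subsets of~$C$. If some composition $\chi$ of these branches is defined near $Q$ and maps $Q$ into its interior, then $J_f$ is flexible.
\end{lemma}
\begin{proof}
Choose a connected neighborhood $\Omega$ of $Q$ that $\chi$ maps into~$Q$. By the Schwarz lemma, the iterates $\chi^m$ converge uniformly on $\Omega$ to a point~$p$. This point lies in $C$ and is a repelling periodic point of~$f$. The $2^k$ compositions of $\phi_0$ and $\phi_1$ of length $k$ send $p$ to distinct points of $J_f$ with finite orbits. Hence $\omega(p)$ is not postcritical for some composition~$\omega$.

Let $O$ be an open set that meets $J_f$. The backward orbit of $\omega(p)$ is dense in $J_f$ and contains no critical point, so some branch $\rho$ of the inverse of an iterate sends $\omega(p)$ into~$O$. For large $m$, the map $\theta=\rho\omega\chi^m$ is univalent on $\Omega$, has image in~$O$, and is tame on~$Q$. By the Koebe distortion theorem, $\max_Q|\theta'|\le\kappa\min_Q|\theta'|$ for a constant $\kappa$ that depends only on $Q$ and~$\Omega$. So if $h$ is $L$-bilipschitz and supported in~$Q$, then $h^\theta$ is $\kappa L$-bilipschitz and supported in~$\theta(Q)$. Apply this to two generators of the given copy of~$F$.
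\end{proof}

\begin{lemma}\label{lem:Continuum}
If $J_f$ is flexible, then its quasisymmetry group has the cardinality of the continuum.
\end{lemma}
\begin{proof}
Choose $L$-bilipschitz maps $h_1,h_2,\ldots\in BL(f)$ that are supported in pairwise disjoint disks and act nontrivially on~$J_f$. A product of finitely many distinct $h_k$ has stretch at most $L$, as does its inverse. Taking pointwise limits, we see that $\prod_{k\in E}h_k$ belongs to $BL(f)$ for every set $E$ of indices. Different sets $E$ give different maps of~$J_f$. There are no more than continuum many quasisymmetries because $J_f$ is separable.
\end{proof}

It remains to prove flexibility in each case of Theorem~\ref{thm:Flexible}.

\subsection{Disconnected Julia sets}\label{subsec:Disconnected}

For certain Cantor sets in the plane, Thompson's groups are known to arise as groups of quasiconformal mapping classes; see \cite{FGH,Shiga}. In the following argument $J_f$ may have nontrivial components and may contain critical points.

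\begin{proof}[Proof of Theorem~\ref{thm:Flexible}, Case (1)]
Choose a large round disk $D$ whose interior contains $f^{-1}(D)$ and whose boundary contains no postcritical point. The components of $f^{-m}(D)$ are disks with smooth boundary; let $c_m$ be their number. The Riemann--Hurwitz formula gives $c_{m+1}\ge dc_m-(d-1)$, that is,
\[
c_{m+1}-1\ge d\,(c_m-1).
\]
Since $K_f=\bigcap_m f^{-m}(D)$ is disconnected, some $c_m$ exceeds~$1$, and so $c_m$ grows exponentially. By~\eqref{eq:count}, for large $m$ some component $B$ of $f^{-m}(D)$ contains no critical value of $g=f^{m+1}$.

All branches of $g^{-1}$ are defined near $B$, and they map $B$ into the interior of $f^{-m}(D)$. A point of $B$ has $d$ preimages under $f$ in $D$, and each of these has a preimage under $f^m$ in~$B$. Hence at least two branches $\psi_0,\psi_1$ map $B$ into its own interior. Their images are components of $g^{-1}(f^{-m}(D))$. Let $M$ be the union of the other components of this set that lie in~$B$, if there are any.

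Formula~\eqref{eq:x} now defines a conformal map between two finite disjoint unions of smooth disks in the interior of~$B$. Each union contains $J_f\cap B$, and the map carries $J_f\cap B$ onto itself. By the disk theorem \cite[Chapter~8, Section~3]{Hirsch}, two orientation-preserving smooth embeddings of a finite disjoint union of disks into a connected open subset of the plane differ by a compactly supported diffeomorphism of that subset. So our map extends to a diffeomorphism $x\in BL(f)$ supported in~$B$. It agrees with $\psi_1$ on $\psi_1(B)$ and moves the points of the nonempty set $J_f\cap\psi_0\psi_1(B)$. Lemma~\ref{lem:PingPong} gives a copy of $F$, and Lemma~\ref{lem:Small} applies with $Q=C=B$ and $\chi=\psi_0$.
\end{proof}

\section{Strips in connected Julia sets}\label{sec:Strips}

In this section $J_f$ is connected and $g$ is an iterate of~$f$. We define fixed strips in Section~\ref{subsec:Rays}, and show in Section~\ref{subsec:Action} that one fixed strip without critical values makes $J_f$ flexible. In Section~\ref{subsec:Finding} we find such strips by counting.

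\subsection{Rays and strips}\label{subsec:Rays}

For each Fatou component $U$ with $g(U)=U$, choose a Riemann map $\Psi_U\colon\D\to U$. For the basin of infinity $U_\infty$ we always use the B\"ottcher parametrization. The map $b_U=\Psi_U^{-1}\circ g\circ\Psi_U$ is a finite Blaschke product, so it restricts to an analytic covering of the unit circle with nonvanishing derivative. A \newword{ray} of $U$ is the image of a radius, and we call it \newword{fixed} if $b_U$ fixes the endpoint of that radius on the circle. A fixed external ray is invariant under~$g$, but a fixed ray of a bounded component need not be.

We will use two classical facts.
\begin{itemize}
\item A repelling periodic point is the landing point of at least one and at most finitely many external rays, and these are periodic \cite[Section~18]{Milnor}.\smallskip
\item (Lindel\"of's theorem) If a curve in $U$ ends at a point $a\in\partial U$, then its preimage in $\D$ ends at a point of the circle, and $\Psi_U$ has nontangential limit $a$ there \cite[Proposition~2.14 and Corollary~2.17]{Pom}.
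\end{itemize}

\begin{lemma}\label{lem:Landing}
Every fixed ray lands at a fixed point of~$g$.
\end{lemma}
\begin{proof}
If $b_U(\xi)=\xi$ with $|\xi|=1$, then $b_U'(\xi)>0$, so the hyperbolic distance from $r\xi$ to $b_U(r\xi)$ stays bounded as $r\to1$. Hence $|g(z)-z|\to0$ as $z$ approaches $\partial U$ along the ray. The accumulation set of the ray is connected and consists of fixed points, so it is a single point.
\end{proof}

A \newword{ray pair} is the union of two external rays and their common landing point. A \newword{strip} is the closed region between two disjoint ray pairs. The angles of the rays contained in a strip form two disjoint closed intervals, its \newword{angle intervals}.

\begin{definition}\label{def:FixedStrip}
A \newword{fixed strip} for $g$, with distinct \newword{ends} $a_0$ and $a_1$, is a set of one of the following two types.
\begin{enumerate}
\item[(a)] The strip between two ray pairs that consist of fixed rays and land at $a_0$ and $a_1$, respectively.\smallskip
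\item[(b)] The closure of either side of the topological line formed by $a_0$ and $a_1$, two fixed external rays landing at these points, and two fixed rays of one bounded invariant Fatou component $U$ landing at these points.
\end{enumerate}
\end{definition}

\subsection{From a fixed strip to an action}\label{subsec:Action}

This subsection is devoted to the following result.

\begin{proposition}\label{prop:Strip}
If some fixed strip for $g$ contains no critical value of $g$, then $J_f$ is flexible.
\end{proposition}

Let $S$ be such a fixed strip. Joining the critical values to infinity by disjoint arcs outside $S$, we obtain a simply connected neighborhood of $S$ without critical values. For $i=0,1$, let $\phi_i$ be the branch of $g^{-1}$ on this neighborhood that fixes~$a_i$.

Put $U_1=U_\infty$, and let $U_2$ be $U_\infty$ for type~(a) and $U$ for type~(b). For $j=1,2$, define $\Phi_j(\zeta)=\Psi_{U_j}(\exp(2\pi\sqrt{-1}\,\zeta))$ on the upper half-plane $\R\times(0,\infty)$. The set $S\cap(U_1\cup U_2)$ is the disjoint union of two wedges $\Phi_j(I_j\times(0,\infty))$, together with the point $\Psi_U(0)$ for type~(b). Here each $I_j$ is a compact interval of length less than~$1$. Label its endpoints $e_{0j}$ and $e_{1j}$, so that the ray over $e_{ij}$ lands at~$a_i$. Let
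\[
C=S\setminus(U_1\cup U_2).
\]
Since $U_1$ and $U_2$ are invariant, $\phi_i(C)$ is disjoint from both of them.

The circle map $b_{U_j}$ has a lift to $\R$ that fixes $e_{ij}$; let $\beta_{ij}$ be the inverse of this lift. It is analytic with positive derivative, so it extends univalently to a neighborhood of $I_j$ in~$\C$, preserving the sign of the imaginary part.

\begin{lemma}\label{lem:Branches}
For small $\epsilon>0$, we have $\phi_i\circ\Phi_j=\Phi_j\circ\beta_{ij}$ on $I_j\times(0,\epsilon]$. The branches $\phi_0$ and $\phi_1$ are distinct, and $\beta_{0j}(I_j)$ and $\beta_{1j}(I_j)$ are disjoint subintervals of~$I_j$.
\end{lemma}
\begin{proof}
Both sides of the identity are lifts of $\Phi_j$ under~$g$. As $\zeta\to e_{ij}$ vertically, both tend to $a_i$, by Lindel\"of's theorem. Since $g$ is injective near $a_i$, the two lifts agree at some point, and hence everywhere.

If $\phi_0=\phi_1$, then $\beta_{01}-\beta_{11}$ is an integer. But these two maps are affine with slope $1/\deg g$, and their difference $(1-1/\deg g)(e_{01}-e_{11})$ is not an integer. So $\phi_0\ne\phi_1$, and therefore $\beta_{0j}\ne\beta_{1j}$ for both~$j$. The lifts $\beta_{0j}^{-1}$ and $\beta_{1j}^{-1}$ thus differ by a nonzero integer. As $I_j$ has length less than $1$, the intervals $\beta_{0j}(I_j)$ and $\beta_{1j}(I_j)$ are disjoint. They begin at opposite endpoints of $I_j$ and extend inward, so both lie in~$I_j$.
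\end{proof}

Let $T_j$ be the closed isosceles triangle in the upper half-plane with base $I_j$ and height~$\epsilon$, with the base removed, and let $v_j$ be its apex. Define
\[
B=C\cup\Phi_1(T_1)\cup\Phi_2(T_2),\qquad
Q_\epsilon=C\cup\bigcup_{j=1,2}\Phi_j\bigl(I_j\times(0,\epsilon]\bigr).
\]
Let $\alpha_i$ consist of $a_i$ and the images of the sides $(e_{i1},v_1]$ and $(e_{i2},v_2]$. By Lindel\"of's theorem, $\alpha_i$ is an arc joining the two \newword{poles} $\Phi_1(v_1)$ and $\Phi_2(v_2)$, and $S\setminus B$ accumulates on $C$ only at $a_0$ and~$a_1$. Thus $B$ is a compact set with nonempty interior whose boundary is the Jordan curve $\alpha_0\cup\alpha_1$, so $B$ is a disk. In the same way, $Q_\epsilon$ is a disk whose boundary meets $C$ only at $a_0$ and $a_1$. In particular $C=\bigcap_\epsilon Q_\epsilon$ is a continuum.

Let $\gamma_{ij}\colon T_j\to T_j$ be the cone on $\beta_{ij}$, given by
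\[
\gamma_{ij}\bigl((1-t)u+tv_j\bigr)=(1-t)\beta_{ij}(u)+tv_j\qquad(u\in I_j,\ 0<t\le1).
\]
This is a bilipschitz embedding, since it and its inverse have bounded derivatives on triangles. It preserves imaginary parts and fixes the side $(e_{ij},v_j]$ pointwise. Define $\psi_i\colon B\to\C$ by
\[
\psi_i=\phi_i\ \text{ on }C,\qquad\qquad \psi_i=\Phi_j\circ\gamma_{ij}\circ\Phi_j^{-1}\ \text{ on }\Phi_j(T_j).
\]
To control $\psi_i$ near $C$ we use the familiar principle that a bounded hyperbolic displacement is small near the boundary (compare~\cite{DH}).

\begin{lemma}\label{lem:Tame}
For small $\epsilon$, each $\psi_i$ is a tame embedding of $B$ into itself that fixes $\alpha_i$ pointwise. The disks $\psi_0(B)$ and $\psi_1(B)$ meet only at the poles.
\end{lemma}
\begin{proof}
Fix $i$ and $j$ and omit the subscripts. Take $\epsilon$ so small that $T$ and $\beta(T)$ lie below height~$\frac12$. We write $\asymp$ for comparability up to constants that do not depend on the points involved.

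Let $\zeta\in T$ and $w=\Phi(\zeta)$. Then $\im\gamma(\zeta)=\im\zeta\asymp\im\beta(\zeta)$. Moreover $|\gamma(\zeta)-\beta(\zeta)|=O(\im\zeta)$, because both maps are Lipschitz on $\overline T$ and they agree at~$\re\zeta$. Now $\Phi$ is univalent on every round open disk of radius at most $\frac12$ in the upper half-plane. Applying the Koebe distortion theorem to a chain of boundedly many such disks along the segment from $\beta(\zeta)$ to $\gamma(\zeta)$, we find that $|\Phi'|$ varies by a bounded factor on this segment. This has two consequences. First, by Lemma~\ref{lem:Branches},
\begin{equation}\label{eq:derivative}
\frac{|\Phi'(\gamma(\zeta))|}{|\Phi'(\zeta)|}\asymp\frac{|\Phi'(\beta(\zeta))|}{|\Phi'(\zeta)|}=\frac{|\phi'(w)|}{|\beta'(\zeta)|}\asymp1.
\end{equation}
Second, integrating along the segment and using the Koebe one-quarter theorem at its endpoints, we obtain a constant $\kappa$ such that
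\begin{equation}\label{eq:displacement}
|\psi(w)-\phi(w)|\le\kappa\min\bigl\{\dist(\psi(w),\partial U_j),\,\dist(\phi(w),\partial U_j)\bigr\}.
\end{equation}

If $z\in C$, then the point $\psi(z)=\phi(z)$ lies outside $U_j$. So \eqref{eq:displacement} and the triangle inequality give
\[
|\psi(w)-\psi(z)|\asymp|\phi(w)-\phi(z)|\asymp|w-z|,
\]
the last comparison holding because $\phi$ is univalent near the compact set~$B$. The same estimate is immediate for $w\in C$. Thus the difference quotients of $\psi_i$ at points of $C$ are uniformly bounded above and below. The sets $\Phi_j(T_j)$ are relatively open in $B$, and at their points the limiting difference quotients are uniformly bounded above and below by \eqref{eq:derivative} and the chain rule.

The map $\psi_i$ is injective, since it embeds each $\Phi_j(T_j)$ in itself and embeds $C$ in the complement of $U_1\cup U_2$. It also preserves membership in $J_f$ and in its complement. Hence it is a tame embedding. It fixes $\alpha_i$ pointwise, and it maps $\partial B$ into the closure of $\Phi_1(T_1)\cup\Phi_2(T_2)$, which lies in~$B$. So $\psi_i(B)\subseteq B$ by the Jordan curve theorem. Finally, Lemma~\ref{lem:Branches} shows that $\phi_0(C)$ and $\phi_1(C)$ are disjoint, and that $\gamma_{0j}(T_j)\cap\gamma_{1j}(T_j)=\{v_j\}$.
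\end{proof}

In particular, $\phi_0(C)$ and $\phi_1(C)$ are disjoint subsets of~$C$.

\begin{lemma}\label{lem:OneCopy}
For small $\epsilon$, there is a copy of $F$ in $BL(f)$ that is supported in $B$ and acts faithfully on~$J_f$.
\end{lemma}
\begin{proof}
The arcs $\psi_0(\alpha_1)$ and $\psi_1(\alpha_0)$ run from pole to pole and divide $B$ into three disks, namely $\psi_0(B)$, a middle disk $M$, and $\psi_1(B)$. Define $x$ on $B$ by~\eqref{eq:x}. All three formulas fix the poles. The first two domains meet along $\psi_0\psi_1(\alpha_0)$, and for $z\in\alpha_0$ both formulas send $\psi_0\psi_1(z)$ to $\psi_1(z)=\psi_1\psi_0(z)$. The last two domains meet along $\psi_0(\alpha_1)$, and for $z\in\alpha_1$ both formulas send $\psi_0(z)=\psi_0\psi_1(z)$ to $\psi_1\psi_0(z)$. So $x$ is well defined. It maps five consecutive disks homeomorphically onto the five consecutive disks in~\eqref{eq:images}, matching their common arcs, and it fixes $\partial B$ pointwise.

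Extend $x$ by the identity. Both $x$ and $x^{-1}$ have finite stretch by Lemma~\ref{lem:Tame}, so $x\in BL(f)$. It agrees with $\psi_1$ on $\psi_1(B)$, and it moves the point $\psi_0(a_1)\in J_f\setminus\psi_1(B)$ into $\psi_1(B)$. Now apply Lemma~\ref{lem:PingPong}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Strip}]
Since $B\subseteq Q_\epsilon$, Lemmas \ref{lem:Small} and~\ref{lem:OneCopy} reduce us to finding a composition $\chi$ of $\phi_0$ and $\phi_1$ that maps $Q_\epsilon$ into its interior for small~$\epsilon$.

By Lemma~\ref{lem:Branches}, each $b_{U_j}$ has degree at least two, and $\beta_j=\beta_{0j}\circ\beta_{1j}$ maps $I_j$ into its interior. If $\beta_j(u)=u$, then $u\in\beta_{0j}(I_j)$, so $u$ and $\beta_{1j}(u)$ are distinct and determine a cycle of period two for~$b_{U_j}$. A holomorphic self-map of $\D$ other than the identity has at most one boundary fixed point with derivative at most $1$, namely its Denjoy--Wolff point \cite[Chapter~5]{Shapiro}. Applying this to the second iterate of $b_{U_j}$, we see that the cycle is repelling. Thus $\beta_j'<1$ at every fixed point of $\beta_j$ in~$I_j$. As $\beta_j$ is increasing, it has just one such fixed point, which attracts all of $I_j$ uniformly.

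We can therefore choose $k$ with $(\beta_j^k)'<\frac12$ on $I_j$ for $j=1,2$. For small $\epsilon$, the map $\beta_j^k$ then sends $I_j\times(0,\epsilon]$ into its interior. Let $\chi=(\phi_0\phi_1)^k$. This map is defined near $C$, and hence near $Q_\epsilon$ for small~$\epsilon$. The identity $\chi\circ\Phi_j=\Phi_j\circ\beta_j^k$ holds near the midpoint of $I_j$ by Lemma~\ref{lem:Branches}, and so on all of $I_j\times(0,\epsilon]$ by analytic continuation. Finally, $\phi_0\phi_1(C)$ contains neither $a_0\in\phi_0\phi_0(C)$ nor $a_1\in\phi_1(C)$. Hence $\chi$ maps $Q_\epsilon$ into its interior.
\end{proof}

\subsection{Finding fixed strips}\label{subsec:Finding}

We can now finish the proof of Theorem~\ref{thm:Flexible}.

\begin{proof}[Proof of Theorem~\ref{thm:Flexible}, Case (2)]
By Case~(1) we may assume that $J_f$ is connected. Let $U$ be a component of the immediate basin of the cycle, and let $r$ be its period. The cycle of $U$ contains a critical point, so $f^r\colon U\to U$ has degree $\delta\ge2$. Choose $\Psi_U$ so that $z_0=\Psi_U(0)$ is not postcritical, and let $g=f^{rn}$. A circle map of degree $\delta^n$ has at least $\delta^n-1$ fixed points, so $U$ has at least this many fixed rays. By Lemma~\ref{lem:Landing} they land at fixed points of~$g$.

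No two of these rays land at the same point $a$. Otherwise they would form a Jordan curve whose inside lies in $K_f$ by the maximum principle, and hence in~$U$. Then $\Psi_U$ would have the constant boundary value $a$ on an arc, which is impossible.

The number $\nu$ of nonrepelling periodic points of $f$ is finite \cite[Section~13]{Milnor}, so at least $\delta^n-1-\nu$ of the landing points are repelling. Let $a$ be one of these. The map $g$ permutes the external rays landing at $a$ and preserves their cyclic order. Among the regions into which they divide a neighborhood of~$a$, just one meets~$U$, and $g$ preserves this region near~$a$. So these external rays are all fixed.

We thus obtain at least $\delta^n-1-\nu$ curves from $z_0$ to infinity, disjoint except at~$z_0$, each made of a fixed ray of $U$, its landing point, and a fixed external ray. They divide the plane into equally many fixed strips of type~(b). A point other than $z_0$ lies in at most two of these. By~\eqref{eq:count}, one of them contains no critical value of $g$ as soon as $\delta^n-1-\nu>2(d-1)rn$. Now apply Proposition~\ref{prop:Strip}.
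\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Flexible}, Case (3)]
Let $g=f^n$ and $m=(d-1)n$. Choose a ray pair of fixed rays at each of $4m$ distinct points. These divide the plane into $4m+1$ closed regions, whose adjacency graph is a tree. Call a region marked if it contains a critical value of~$g$. By~\eqref{eq:count}, at most $2m$ regions are marked.

Every leaf of the tree is marked. For suppose that $H$ is an unmarked region bounded by a single ray pair, with landing point~$a$. The branch of $g^{-1}$ near $H$ that fixes $a$ preserves both boundary rays. On the angles of the rays in $H$, which form an interval of some length $\ell\in(0,1)$, it acts affinely with slope $1/\deg g$. Then $\ell-\ell/\deg g$ is an integer, which is impossible.

So the tree has at most $2m$ leaves, and hence at most $2m-2$ vertices of valence three or more. Since $4m+1>2m+(2m-2)$, some vertex of valence two is unmarked. This vertex is a fixed strip of type~(a), and Proposition~\ref{prop:Strip} applies.
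\end{proof}

\section{Polynomials with repelling periodic points}\label{sec:Repelling}

Sections \ref{subsec:Puzzles} and~\ref{subsec:CutPoints} prove the following theorem, whose hypotheses are in force throughout those two subsections. Section~\ref{subsec:Unicritical} treats unicritical polynomials.

{
\renewcommand{\thetheorem}{\ref{thm:Growth}}
\begin{theorem}\textGrowth
\end{theorem}
\addtocounter{theorem}{-1}
}

\subsection{Puzzles}\label{subsec:Puzzles}

Extending the terminology of \cite{BF}, call a point $p\in J_f$ \newword{rotational} if, for some $n$, it is fixed by $f^n$ but no external ray fixed by $f^n$ lands there. At least two rays land at a repelling rotational point.

\begin{lemma}\label{lem:Rotational}
A polynomial of degree $d\ge 2$ with connected Julia set and only repelling cycles has infinitely many rotational points.
\end{lemma}
\begin{proof}
The $n$th iterate has $d^n$ distinct fixed points but fixes only $d^n-1$ rays, so one of its fixed points receives no fixed ray. If there were finitely many rotational points, we could contradict this by taking $n$ divisible by the periods of all rays landing on them.
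\end{proof}

Call a nonempty finite union $A$ of cycles \newword{admissible} if it contains no postcritical point and at least two rays land at each of its points. Such sets exist by Lemma~\ref{lem:Rotational}. If $y\in f^{-m}(A)$, the rays landing at $y$ divide the plane into open \newword{sectors}. The map $f^m$ is injective near $y$, and so matches the sectors at $y$ with those at $f^m(y)$.

An admissible set defines a puzzle in the manner of Yoccoz (see~\cite{Hubbard}). Let $G$ be the Green's function of~$K_f$. The points of $f^{-m}(A)$ and the rays landing on them cut $\{G\le d^{-m}\}$ into disks, the \newword{pieces} of depth~$m$. Each piece of depth $m+1$ lies in a piece of depth $m$, and is mapped by $f$ onto a piece of depth~$m$. Two different pieces of depth $m$ lie in the closures of different sectors at some point of $f^{-m}(A)$, so they share at most one point of~$K_f$. No critical or postcritical point lies on the boundary of a piece.

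For a sector $W$ at a point $p\in A$, let $P_m(W)$ be the piece of depth $m$ in $\overline W$ that contains $p$, and let $Y(W)=\bigcap_m P_m(W)$.

\begin{lemma}\label{lem:Renormalization}
If $Y(W)$ has more than one point, then it is the filled Julia set of a renormalization of~$f$.
\end{lemma}
\begin{proof}
We use a theorem of Blokh, Oversteegen, Ptacek, and Timorin \cite[Theorem~B]{BOPT}, in the following form. Let $g$ be a polynomial without attracting or parabolic cycles, and let $Y$ be a continuum that does not separate the plane, satisfies $g(Y)=Y$, and is a component of $g^{-1}(Y)$. Then $Y$ is the filled Julia set of a polynomial-like restriction of~$g$.

Since $f$ permutes the sectors at points of $A$, there is a least $s\ge1$ such that $f^s(P_{m+s}(W))=P_m(W)$ for all~$m$. The set $Y=Y(W)$ is a nested intersection of disks, hence a nonseparating continuum, and $f^s(Y)=Y$. As $\partial P_m(W)$ contains no critical value of $f^s$, the piece $P_{m+s}(W)$ is a component of $f^{-s}(P_m(W))$. It follows that $Y$ is a component of $f^{-s}(Y)$, and the theorem applies to~$f^s$. The resulting polynomial-like map has degree at least two, since otherwise $Y$ would be a point by the Schwarz lemma. By minimality of $s$, any two of $Y,f(Y),\ldots,f^{s-1}(Y)$ lie in different pieces of some depth, so they share at most one point.
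\end{proof}

\begin{lemma}\label{lem:GoodPuzzle}
There is an admissible set for which every $Y(W)$ is a single point.
\end{lemma}
\begin{proof}
Choose admissible sets $A_1\subseteq A_2\subseteq\cdots$ whose union contains every rotational point that is not postcritical. Suppose that for each $i$ the puzzle of $A_i$ has a set $Y_i=Y(W_i)$ with more than one point. By Lemma~\ref{lem:Renormalization}, some forward image of $Y_i$ contains a critical point of~$f$. This image is again of the form $Y(W)$, so we may assume that it is $Y_i$ itself. The periods of the renormalizations are bounded by hypothesis. After passing to a subsequence, we may therefore assume that they have the same period $s$ and the same degree $k$, and that all the $Y_i$ contain the same critical point~$c$.

The set $Y_i$ is the intersection of the pieces for $A_i$ that contain $c$, so $Y_i\subseteq Y_1$. Let $h$ be the renormalization with filled Julia set~$Y_1$. Each point of $Y_i$ already has $k$ preimages under $f^s$ in $Y_i$, counted with multiplicity, so $h^{-1}(Y_i)=Y_i$. Being closed and infinite, $Y_i$ therefore contains the Julia set $\partial Y_1$ of~$h$. Since $Y_i$ does not separate the plane, $Y_i=Y_1$ for all~$i$.

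By the straightening theorem~\cite{DH}, a homeomorphism $\sigma$ defined near $Y_1$ conjugates $h$ to a polynomial $\tilde h$ near its filled Julia set. The Julia set of $\tilde h$ is connected, and its cycles are repelling because this property is topological. By Lemma~\ref{lem:Rotational}, we can choose a point $q\in Y_1$ that is not postcritical for $f$, and an integer $n$, such that $\sigma(q)$ is fixed by $\tilde h^n$ but receives no ray fixed by~$\tilde h^n$.

Then no ray fixed by $f^{sn}$ lands at~$q$. Indeed, $\sigma$ would carry a tail of such a ray to a curve outside $K_{\tilde h}$ that ends at $\sigma(q)$ and is invariant under $\tilde h^n$ near its end. By Lindel\"of's theorem, this curve would determine a ray of $\tilde h$ landing at~$\sigma(q)$, and by invariance that ray would be fixed by~$\tilde h^n$.

So $q$ is rotational, and $f^{sn}$ fixes none of the sectors at~$q$. The continuum $Y_1$ contains $q$ and is invariant under $f^{sn}$, so it meets at least two of these sectors. But $q\in A_i$ for large $i$, and then $Y_1=Y_i$ lies in the closure of a single sector at~$q$. This is a contradiction.
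\end{proof}

\subsection{Periodic cut points}\label{subsec:CutPoints}

Fix $A$ as in Lemma~\ref{lem:GoodPuzzle}, and let $W$ be a sector at a point $p\in A$. A \newword{collar} of $W$ is a strip $\overline W\cap\overline{W'}$, where $W'$ is the sector containing $p$ at some point $y\in W\cap f^{-m}(A)$ with $m\ge1$.

\begin{lemma}\label{lem:Collar}
For every finite set $Z\subseteq K_f\setminus\{p\}$, some collar of $W$ is disjoint from~$Z$.
\end{lemma}
\begin{proof}
For each point $y\ne p$ of $f^{-m}(A)\cap P_m(W)$, let $W'$ be the sector at $y$ containing $p$, and call $\C\setminus\overline{W'}$ a wake of depth~$m$. The wakes of depth $m$ have pairwise disjoint closures contained in~$W$, and $P_m(W)$ is what remains of $\overline W\cap\{G\le d^{-m}\}$ when they are removed. The angles of the rays in a wake form an open interval. Let $\Theta_m$ be the union of these intervals, so that $\Theta_m\subseteq\Theta_{m+1}$.

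A ray in $W$ whose angle is not in $\Theta_m$ has a tail in $P_m(W)$. This cannot happen for all $m$, since $Y(W)=\{p\}$ and no ray in $W$ lands at~$p$. So the open sets $\Theta_m$ exhaust the interval of angles of rays in~$W$.

Choose $m_0$ so that $\Theta_{m_0}\neq\emptyset$ and $P_{m_0}(W)\cap Z=\emptyset$. Then the wakes of depth $m_0$ cover $Z\cap W$. Let $I$ be a compact interval of angles of rays in $W$ that contains $\Theta_{m_0}$. For large $m$ we have $I\subseteq\Theta_m$, so $I$ lies in the interval of a single wake $H$ of depth~$m$. Then $H$ contains every wake of depth $m_0$, and $\overline W\setminus H$ is the required collar.
\end{proof}

A branch of $f^{-n}$ defined near a strip $S$ maps $S$ onto a strip, and acts on each angle interval affinely with slope~$d^{-n}$. We call it a \newword{contraction} from $S$ to a strip $S'$ if $n\ge1$ and it maps one angle interval of $S$ into each angle interval of~$S'$. In that case the boundary of the image lies in $S'$. Each of the two components of $\C\setminus S'$ contains rays outside the image, so the whole image lies in~$S'$. In particular, contractions can be composed.

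\begin{proof}[Proof of Theorem~\ref{thm:Growth}]
Let $g$ be an iterate of $f$ that fixes all rays landing on~$A$. For each sector $W$ at a point $p\in A$, use Lemma~\ref{lem:Collar} to choose a collar $S(W)$ without critical values of~$g$. The branch $\phi_W$ of $g^{-1}$ near $S(W)$ that fixes $p$ preserves both rays of~$\partial W$. It is thus a contraction from $S(W)$ to itself, and it shrinks each angle interval toward its endpoint on~$\partial W$.

Write $S(W)=\overline W\cap\overline{W'}$, where $W'$ is a sector at $y\in f^{-m}(A)$, and let $W^*$ be the sector at $f^m(y)$ that corresponds to~$W'$. By Lemma~\ref{lem:Collar}, some collar $S^*$ of $W^*$ contains no critical value of~$f^m$. Let $\rho$ be the branch of $f^{-m}$ near $S^*$ that sends $f^m(y)$ to~$y$. For large $l$ we have $\phi_{W^*}^l(S(W^*))\subseteq S^*$. The map $\tau_W=\rho\circ\phi_{W^*}^l$ then sends $S(W^*)$ to a strip in $\overline{W'}$ that has $\partial W'$ as one side and whose angle intervals are as short as we wish. So for large $l$ it is a contraction from $S(W^*)$ to $S(W)$ whose image contains neither ray of~$\partial W$.

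There are finitely many sectors at points of $A$, so the map $W\mapsto W^*$ has a periodic point~$W$. Put $S=S(W)$ and $\phi=\phi_W$. Composing the maps just constructed around the cycle of~$W$, we obtain a contraction $\tau$ from $S$ to itself whose image contains neither ray of~$\partial W$. For large~$l$, the contractions
\[
\chi_0=\phi\circ\tau\qquad\text{and}\qquad\chi_1=\phi^l\circ\tau
\]
map the angle intervals of $S$ to four disjoint intervals in their interiors. Either both interchange the two angle intervals or neither does. Hence $\omega_0=\chi_0\chi_1$ and $\omega_1=\chi_1\chi_0$ map each angle interval into its own interior, with disjoint images. They are branches of $f^{-n}$ for the same~$n$.

Let $\omega$ be one of the $2^k$ distinct compositions of $\omega_0$ and $\omega_1$ of length~$k$. The boundary rays of $\omega(S)$ lie in $W\cap W'$, so they land at neither $p$ nor~$y$. Thus $\omega$ maps the disk $S\cap\{G\le1\}$ into its interior, and the iterates of $\omega$ converge there to a fixed point~$z_\omega$. Also, $\omega$ fixes one angle in each angle interval. The two corresponding rays are fixed by $f^{nk}$ and land at~$z_\omega$. Finally, $z_\omega$ determines $\omega$, which is the local inverse of $f^{nk}$ fixing that point. We conclude that $N_{nk}(f)\ge2^k$.
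\end{proof}

\subsection{Unicritical polynomials}\label{subsec:Unicritical}

The two homeomorphisms in the next proof are those used by Belk and Forrest when the critical point is periodic \cite[Section~4.1]{BF}. What we add is a direct estimate that removes the need for hyperbolicity.

{
\renewcommand{\thetheorem}{\ref{thm:Unicritical}}
\begin{theorem}\textUnicritical
\end{theorem}
\addtocounter{theorem}{-1}
}
\begin{proof}
By Theorem~\ref{thm:Flexible} it is enough to prove the second statement. There are $d$ fixed points and $d-1$ fixed rays, so some fixed point $p$ receives a cycle of $q\ge2$ rays. These divide the plane into closed regions $S_1,\ldots,S_q$, which we number so that $c\in S_1$ and $f$ maps $S_i$ to $S_{i+1}$ near~$p$. The critical value $c$ lies in $K_f\setminus\{p\}$, so it belongs to no other~$S_i$. For $i<q$, the branch of $f^{-1}$ fixing $p$ is therefore defined near $S_{i+1}$, and it maps $S_{i+1}$ onto~$S_i$. Define $h\colon J_f\to J_f$ to be $f$ on $J_f\cap S_i$ for $i<q$, and the inverse of $f^{q-1}\colon S_1\to S_q$ on $J_f\cap S_q$. Then $h$ fixes $p$, has order~$q$, and is Lipschitz on each $J_f\cap S_i$.

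There is a constant $\kappa$ such that $|\zeta-p|\le\kappa\dist(\zeta,J_f)$ for all $\zeta$ on the $q$ rays. Near $p$ this holds because the rays and $J_f$ are invariant under multiplication by the multiplier in a linearizing coordinate for~$f^q$, and away from $p$ it is clear. If $z,w\in J_f$ lie in different regions $S_i$, then the segment $[z,w]$ contains a point $\zeta$ in the closure of one of the rays, so
\[
|z-p|+|w-p|\le(1+\kappa)\bigl(|z-\zeta|+|w-\zeta|\bigr)=(1+\kappa)|z-w|.
\]
Hence $h$ is Lipschitz on $J_f$. Having finite order, it is bilipschitz.

Let $\rho$ be the rotation of order $d$ about $0$, which preserves $J_f$. Put $X'=(J_f\cap S_q)\setminus\{p\}$ and $X=J_f\setminus S_q$. Each nontrivial power of $h$ maps $X'$ into~$X$. The set $X\cup\{p\}$ omits $0$ and $f$ is injective on it, so each nontrivial power of $\rho$ maps $X\cup\{p\}$ into $X'$, and thus maps $X$ onto a proper subset of~$X'$. Therefore any alternating product $h^{i_1}\rho^{j_1}\cdots h^{i_r}\rho^{j_r}$ of nontrivial powers maps $X$ onto a proper subset of itself. Every element of $\Z_q*\Z_d$ is conjugate to such a product or into a factor, so $\langle h,\rho\rangle\cong\Z_q*\Z_d$.
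\end{proof}

\appendix
\section{A Ping-Pong Lemma}\label{ap:PingPong}

Lemma~\ref{lem:PingPong} is essentially the ping-pong lemma for $F$ in \cite[Appendix~B]{BF}, applied to the plane and the Julia set at the same time. For completeness we derive it from two standard facts \cite[Theorems 3.4 and~4.3]{CFP}. First, $F$ has the presentation
\[
\bigl\langle x_0,x_1,x_2,\ldots\;\big|\;x_kx_nx_k^{-1}=x_{n+1}\text{ for }k<n\bigr\rangle,
\]
where the $x_n$ are the inverses of the usual generators. Second, all proper quotients of $F$ are abelian.

\begin{proof}[Proof of Lemma~\ref{lem:PingPong}]
Let $x_0=x$ and $x_{n+1}=x_n^\psi$. For $n\ge1$ the map $x_n$ is supported in $\psi(B)$, where $x_0$ agrees with $\psi$, and so $x_0x_nx_0^{-1}=x_{n+1}$. Applying the homomorphism $h\mapsto h^\psi$ repeatedly gives the remaining relations. We obtain a homomorphism from $F$ onto $\langle x,x^\psi\rangle$.

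If the resulting action of $F$ on $J_f$ were not faithful, it would be abelian, and so $x_1=x_0^\psi$ and $x_2=x_1^\psi$ would agree on~$J_f$. Then $x_0$ and $x_1$ would agree on $J_f$ as well. But $x_0$ moves a point of $J_f\setminus\psi(B)$, and $x_1$ fixes that point.
\end{proof}

\end{document}
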